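# A short proof of uniqueness and nondegeneracy for ground states of the fractional logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Peng and Zhong proved that the positive ground state of $(-\Delta)^sQ=Q\log Q$ in $\mathbb R^N$ is unique up to translations and nondegenerate, for all $N\ge1$ and $0<s<1$. Their proof uses both the oscillation theorem and the uniqueness theorem of Frank, Lenzmann and Silvestre. We give a much shorter proof that assumes neither. We prove the oscillation property directly, and obtain uniqueness by deforming the energy into a quadratic form.

## 1. Introduction

All functions are real. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^N)$, and $r=|x|$. Put $\Lambda=(-\Delta)^s$, $K(x)=c_{N,s}|x|^{-N-2s}$, and
$$A(f)=\|\Lambda^{1/2}f\|^2=\frac12\iint K(x-y)\,(f(x)-f(y))^2\,dx\,dy .$$
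The associated bilinear form is $A(f,g)$. Let $\mathcal D_s=\{f\in H^s:\int f^2|\log|f||<\infty\}$. A *ground state* of
$$\Lambda Q=Q\log|Q| \tag{1}$$
is a weak solution that minimizes
$$\mathcal I(f)=\tfrac12A(f)+\tfrac14\|f\|^2-\tfrac12\int f^2\log|f|\quad\text{on}\quad \mathcal N=\Big\{f\in\mathcal D_s\setminus\{0\}:A(f)=\int f^2\log|f|\Big\}.$$

**Theorem.** *Let $N\ge1$ and $0<s<1$. Equation (1) has exactly one positive ground state $Q$ up to translations. The operator $L_Q=\Lambda-1-\log Q$, defined by its quadratic form, satisfies*
$$\ker L_Q=\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\}.$$

### Previous results

The theorem is due to An, Peng and Zhong [APZ, Theorem 1.1]. Theirs is the only earlier proof I know that covers all $N$ and $s$. It starts from Schauder estimates, decay estimates and moving planes. Nondegeneracy is deduced from the oscillation theorem and the ordering of angular sectors in [FLS]. For uniqueness, ground states are shown to be isolated and are then approximated by solutions of $\Lambda W+W=W^{1+\varepsilon}$, to which the uniqueness theorem of [FL, FLS] applies. The oscillation and uniqueness theorems of [FLS] are both proved by continuation to $s=1$, and the second also needs Kwong's ODE theorem [Kw].

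For $N=1$ and $s\ge1/6$, Jiang, Zeng and Zhou [JZZ] have since treated all positive solutions by a convexity method.

### What is new

The statement is the same as in [APZ]. The proof has two new ingredients.

1. **A direct proof that a second radial eigenfunction changes sign once** (§3). It uses a shift in the volume variable and the intermediate value theorem for a resolvent. It needs no continuation in $s$ and no differentiability of the potential or the eigenfunction.
2. **A deformation to a linear problem** (§§4–6). We join the energy to a quadratic minorant by a line segment. Two minimizers would persist as distinct solutions along the whole segment. At its end, a linear operator would have two positive normalized eigenfunctions.

The proof uses no power equation, ODE theory, implicit function theorem, Schauder theory, moving planes or spherical harmonics. Beyond textbook analysis, its only inputs are the standard facts in §2.

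### Borrowed ideas

Counting nodal domains of the extension comes from [FL, FLS]. Fall and Weth [FW] observed, in a ball, that one sign change is equivalent to $w(0)\int w<0$, and they verified this inequality by continuation. Our shift is a finite-difference counterpart of the monotonicity formula of [CaSi, FLS]. Truncation of the potential appears in [SS, APZ].

The use of two orthogonality relations in §5 follows [CGNT, FL]. The dilation quotient in §5 and the argument for odd functions in §7 are adapted from [APZ]. Deriving uniqueness from nondegeneracy by continuation is a classical scheme; see [Lin, FL].

## 2. Standard tools

**(a) Rearrangement.** Let $f^*$ be the symmetric decreasing rearrangement of $|f|$. Then $\|f^*-g^*\|\le\|f-g\|$. If $V$ is radial, nondecreasing and bounded below, then $\int V(f^*)^2\le\int Vf^2$ [LL, Ch. 3]. For $f\in H^s$ we have $A(f^*)\le A(f)$, with equality only if $\pm f$ is a translate of $f^*$. This last fact is the strict Riesz inequality [LL, Theorem 3.9], applied after writing $K$ as a superposition of Gaussians; see [FS, Appendix A].

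**(b) Positivity of $K$.** If $f\in H^s$ vanishes on an open set, then $\Lambda f=-K*f$ there. Hence a nonzero $f=f^*$ is positive everywhere if $\Lambda f$ vanishes wherever $f$ does.

Let $\sigma$ be the reflection in the boundary of an open half-space $\Pi$. Then $J(x,y)=K(x-y)-K(x-\sigma y)>0$ on $\Pi\times\Pi$. Suppose $z\in H^s$ is odd under $\sigma$, and let $z^\sharp$ be the odd function equal to $|z|$ on $\Pi$. Folding the integrals onto $\Pi$ gives
$$\Lambda z=-\int_\Pi J(\cdot,y)z(y)\,dy\quad\text{on any open subset of $\Pi$ where } z=0, \tag{2}$$
$$A(z)-A(z^\sharp)=2\iint_{\Pi\times\Pi}J(x,y)\big(|z(x)z(y)|-z(x)z(y)\big)\,dx\,dy. \tag{3}$$

**(c) Resolvent.** For $\mu>0$, the operator $(\Lambda+\mu)^{-1}=\int_0^\infty \exp(-\tau(\Lambda+\mu))\,d\tau$ is convolution with a positive function $G_\mu$. This function decreases in $\mu$, has integral $1/\mu$, and lies in $L^p$ for some $p>1$.

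**(d) Extension** [CS]. For functions on $\mathbb R^N\times(0,\infty)$, put $D(Z)=\kappa_s\iint y^{1-2s}|\nabla Z|^2\,dx\,dy$, with the usual normalizing constant $\kappa_s$. Call $Z$ an *extension* of $z\in L^2$ if $Z$ is locally Lipschitz, $D(Z)<\infty$, and $Z(\cdot,y)\to z$ in $L^2$ as $y\to0$. In that case $z\in H^s$ and
$$A(z)\le D(Z).$$
For $z\in H^s$, equality holds exactly for the Poisson extension $P_y*z$, where $P_y(x)=c\,y^{2s}(|x|^2+y^2)^{-(N+2s)/2}$. The Poisson extension is real analytic for $y>0$. It is continuous up to $y=0$ if $z$ is bounded and continuous. By taking a first variation, $D(W,Z)=A(w,z)$ whenever $W$ is the Poisson extension of $w$ and $Z$ is any extension of $z$.

**(e) Schrödinger operators.** Let $V$ be radial, continuous and nondecreasing. The form domain of $\Lambda+V$ is $\{h\in H^s:\int V_+h^2<\infty\}$. Cutting off and mollifying shows that $C_c^\infty$ is dense in it. The spectrum below $V(\infty)$ is discrete. We write $\mu_1\le\mu_2$ for the lowest two *radial* eigenvalues, when they exist below $V(\infty)$.

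By (a), a first eigenfunction has one sign, and its rearrangement is again a first eigenfunction. A linear space in which every function has one sign has dimension at most one, since its unit sphere is disconnected. So $\mu_1$ is simple, with normalized eigenfunction $\phi=\phi^*$, and $\phi>0$ by (b). Every positive radial eigenfunction is a multiple of $\phi$, since it cannot be orthogonal to $\phi$.

**Lemma 1.** *Let $z\in H^s$ and $\Lambda z\in L^1_{\rm loc}$. Suppose $(\operatorname{sgn}z)(\Lambda+1)z\le b|z|$, where $0\le b\in L^q$ for all $1\le q<\infty$. Then $z\in L^1\cap L^\infty$, and $z\to0$ at infinity.*

*Proof.* Kato's inequality $\Lambda|z|\le(\operatorname{sgn}z)\Lambda z$ follows by mollification from the pointwise inequality $\Lambda\Phi(z)\le\Phi'(z)\Lambda z$ for convex $\Phi$. Thus $(\Lambda+1)|z|\le b|z|$, and $b|z|\in L^1\cap L^2$ by the Hölder and Sobolev inequalities. Testing with the positive part of $|z|-G_1*(b|z|)$ gives
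$$|z|\le G_1*(b|z|).$$
Hence $z\in L^1$. Repeated use of the Hölder and Young inequalities gives $z\in L^q$ for all $q<\infty$. The right side is then a convolution of functions in $L^p$ and $L^{p'}$ with $1<p<\infty$. It is therefore bounded and tends to zero. ∎

## 3. One sign change

**Proposition 2.** *Let $V$ be radial, continuous and strictly increasing, with $V(\infty)=\infty$. Then $\Lambda+V$ has a radial eigenfunction $w$ with eigenvalue $\mu_2$ such that, for some $\rho\in(0,\infty)$,*
$$w\ge0\ \text{ for } r<\rho,\qquad w\le0\ \text{ for } r>\rho. \tag{4}$$

*Proof.* We first treat the potential $\min(V,m)$ with $m>\mu_2$. After subtracting $m$, the operator is
$$T=\Lambda-a,\qquad a=(m-V)_+ ,$$
which we consider on radial functions. The function $a$ is continuous, compactly supported, and strictly decreasing where it is positive. By min–max, $T$ has lowest eigenvalues $\nu_1<\nu_2$ with $\nu_j\le\mu_j-m<0$. Let $\phi=\phi^*>0$ and $w$ be corresponding normalized eigenfunctions.

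If $\nu\in[\nu_1,\nu_2]$ and $(T-\nu)z=f\in L^2\cap L^\infty$, then $z=G_{|\nu|}*(az+f)$. So $|z|\le C\,G_{|\nu_2|}*|z|+C\|f\|_\infty$. Iterate this inequality. A high convolution power of $G_{|\nu_2|}$ lies in $L^2$ by Plancherel, so
$$\|z\|_\infty\le C(\|z\|+\|f\|_\infty), \tag{5}$$
uniformly in $\nu$. The convolution formula then shows that $z$ is continuous. This applies in particular to $\phi$ and $w$.

**Step 1.** *If $\nu\in[\nu_1,\nu_2]$, $c\in\mathbb R$, $(T-\nu)z=ca$ and $z(0)=-c$, then $c=0$ and $z=0$.*

Regard radial functions as functions of the volume $\eta=|B_r|$, so that $dx$ becomes $d\eta$. Define the inward shift $z_\varepsilon(\eta)=z(\eta+\varepsilon)$. The Poisson extension $Z$ of $z$ has energy
$$D(Z)=\kappa_s\iint y^{1-2s}\big(c_N\,\eta^{2-2/N}Z_\eta^2+Z_y^2\big)\,d\eta\,dy .$$
The weight $\eta^{2-2/N}$ is nondecreasing, so $Z(\eta+\varepsilon,y)$ is an extension of $z_\varepsilon$ with no larger energy. Hence $A(z_\varepsilon)\le A(z)$.

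The function $z$ is a critical point of
$$\mathcal F(f)=A(f)+|\nu|\,\|f\|^2-\int a(f+c)^2 .$$
Put $d=z_\varepsilon-z$. Since $\phi$ is nonincreasing,
$$|\langle d,\phi\rangle|=\Big|\int_\varepsilon^\infty z(\eta)\big(\phi(\eta-\varepsilon)-\phi(\eta)\big)\,d\eta-\int_0^\varepsilon z\phi\,d\eta\Big|\le2\varepsilon\,\phi(0)\|z\|_\infty .$$
Since $\nu\le\nu_2$, it follows that
$$\mathcal F(z_\varepsilon)-\mathcal F(z)=\langle d,(T-\nu)d\rangle\ge(\nu_1-\nu)\langle d,\phi\rangle^2\ge-C\varepsilon^2 .$$
On the other hand, $A(z_\varepsilon)\le A(z)$ gives
$$\mathcal F(z_\varepsilon)-\mathcal F(z)\le\int_0^\varepsilon\big(a(z+c)^2-|\nu|z^2\big)\,d\eta-\int_\varepsilon^\infty\big(a(\eta-\varepsilon)-a(\eta)\big)(z+c)^2\,d\eta .$$
Divide by $\varepsilon$, let $\varepsilon\to0$, and use $z(0)=-c$. We obtain
$$|\nu|c^2+\int_0^\infty(z+c)^2\,d(-a)\le0,$$
where $d(-a)$ is the Stieltjes measure of the nondecreasing function $-a$. Thus $c=0$, and $z=0$ wherever $a>0$. Therefore $z=G_{|\nu|}*(az)=0$.

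**Step 2.** *We have $w(0)\int w<0$.*

By Step 1 with $c=0$, no eigenfunction for $\nu_2$ vanishes at the origin. So $\nu_2$ is simple, and we may assume $w(0)>0$. Write $a=\alpha\phi+\beta w+a_\perp$ with $a_\perp\perp\phi,w$. Here $\alpha=\langle a,\phi\rangle>0$. From $w=G_{|\nu_2|}*(aw)$ we get $w\in L^1$ and $\int w=\beta/|\nu_2|$. We must show that $\beta<0$.

For $\nu\in[\nu_1,\nu_2]$, let $\zeta_\nu\perp\phi,w$ solve $(T-\nu)\zeta_\nu=a_\perp$. The map $\nu\mapsto\zeta_\nu$ is continuous into $L^2$. By (5) and the identity $(T-\nu)(\zeta_\nu-\zeta_{\nu'})=(\nu-\nu')\zeta_{\nu'}$, it is also continuous into $L^\infty$.

If $\beta>0$, consider
$$z_\nu=\frac{\alpha}{\nu_1-\nu}\,\phi+\frac{\beta}{\nu_2-\nu}\,w+\zeta_\nu,\qquad \nu_1<\nu<\nu_2 .$$
It solves $(T-\nu)z_\nu=a$, and $z_\nu(0)$ runs continuously from $-\infty$ to $+\infty$. So $z_\nu(0)=-1$ for some $\nu$, contradicting Step 1 with $c=1$.

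If $\beta=0$, omit the middle term and take $\nu=\nu_2$. Adding a multiple of $w$ makes the value at the origin equal to $-1$, which gives the same contradiction.

**Step 3.** *The function $w$ satisfies (4).*

View the Poisson extension $W$ of $w$ as a continuous function on the quadrant $\{r\ge0,\ y\ge0\}$. Suppose that $\{W\neq0\}$ has three distinct components $\Omega_1,\Omega_2,\Omega_3$. Each $W1_{\Omega_i}$ is an extension of its boundary values, with gradient $1_{\Omega_i}\nabla W$. Choose $(c_1,c_2)\neq0$ so that the boundary value $z$ of $Z=\sum_{i=1}^2c_iW1_{\Omega_i}$ is orthogonal to $\phi$. Let $\tilde Z=\sum_{i=1}^2c_i^2W1_{\Omega_i}$, with boundary value $\tilde z$. Then
$$A(z)\le D(Z)=D(W,\tilde Z)=A(w,\tilde z)=\int(a+\nu_2)z^2\le A(z).$$
So $Z$ is a Poisson extension, and hence real analytic. This is impossible, because $Z\not\equiv0$ and $Z=0$ on $\Omega_3$. Consequently $\{W>0\}$ and $\{W<0\}$ are both connected. Being relatively open, they are path connected.

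By Step 2, $W(0,0)>0$, while $y^NW(0,y)\to c\int w<0$ as $y\to\infty$. Fix $Y$ with $W(0,Y)<0$. Suppose $w(r_1)<0<w(r_2)$ for some $r_1<r_2$. The points
$$(0,Y),\quad(0,0),\quad(r_1,0),\quad(r_2,0)$$
lie in this order on the boundary of the quadrant, and $W$ has signs $-,+,-,+$ at them. By the Jordan curve theorem, a path joining the first and third must meet a path joining the second and fourth. This contradiction proves (4).

**Step 4.** *Removing the truncation.*

Denote the eigenfunctions above by $\phi_m$ and $w_m$. Their energies $A(f)+\int\min(V,m)f^2$ are at most $\mu_1$ and $\mu_2$, respectively. So as $m\to\infty$ they are bounded in $H^s$ and have uniformly small $L^2$ tails. Along a subsequence they converge in $L^2$ and almost everywhere to an orthonormal pair $\phi,w$.

By Fatou's lemma, the energies of $\phi$ and $w$ for $\Lambda+V$ are at most $\mu_1$ and $\mu_2$. They are therefore first and second radial eigenfunctions. Property (4) passes to the limit with some $\rho\in[0,\infty]$. Since $w\perp\phi$ and $\phi>0$, we have $0<\rho<\infty$. ∎

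## 4. Deformation to a linear problem

Let $\Sigma=\{u\in H^s:\|u\|=1\}$ and $\Sigma^*=\{u\in\Sigma:u=u^*\}$. Define
$$E_1(u)=A(u)-\int u^2\log|u|\ \in(-\infty,\infty].$$
Every $u\in\Sigma^*$ satisfies $u\le\bar p:=|B_r|^{-1/2}$. With $\ell=\frac N2\log_+(1/r)$,
$$-\log\bar p\ge\tfrac N4\log(1+r^2)-\ell-C .$$
The function $\ell$ has compact support and lies in every $L^q$ with $q<\infty$. So $\int\ell h^2$ is weakly sequentially continuous on $H^s$, and $\int\ell h^2\le\frac14A(h)+C\|h\|^2$. We can therefore fix $C_*$ so large that, with
$$\omega=\tfrac N4\log(1+r^2)-C_*,\qquad E_0(u)=\tfrac12A(u)+\int\omega u^2,$$
we have $E_0\le E_1$ on $\Sigma^*$. Note that $r\omega'(r)$ is bounded and increasing.

For $0\le t\le1$, and with the convention $0\cdot\infty=0$, set
$$E_t=(1-t)E_0+tE_1 .$$
By (a), $E_t(u^*)\le E_t(u)$. For $u\in\Sigma^*$, the value $E_t(u)$ is nondecreasing in $t$.

For a measurable function $p$ with $0\le p\le\bar p$, put
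$$k_t=\frac{1+t}2,\qquad V_{t,p}=(1-t)\omega-t\log p,\qquad q_{t,p}(h)=k_tA(h)+\int V_{t,p}h^2 .$$
Thus $E_t(u)=q_{t,u}(u)$ on $\Sigma^*$. Uniformly in $t$ and $p$,
$$V_{t,p}\ge\omega-\ell-C,\qquad q_{t,p}(h)\ge\tfrac14A(h)+\int\omega h^2-C\|h\|^2. \tag{6}$$

**Lemma 3 (compactness).** *Let $t_n\to t$, $0\le p_n\le\bar p$ and $h_n\in\Sigma$, with $q_{t_n,p_n}(h_n)$ bounded above. Then a subsequence of $h_n$ converges to some $h\in\Sigma$ in $L^2$, almost everywhere, and weakly in $H^s$. If $p_n\to p$ almost everywhere along this subsequence, then $q_{t,p}(h)\le\liminf q_{t_n,p_n}(h_n)$ along it.*

*Proof.* The first claim follows from (6), Rellich's theorem and $\omega(\infty)=\infty$. For the second, apply Fatou's lemma to $(V_{t_n,p_n}+\ell+C)h_n^2\ge0$. Then use the weak lower semicontinuity of $A$ and the weak continuity of $\int\ell h^2$. ∎

Taking $p_n=h_n$ shows that $E_t$ attains its infimum on every $L^2$-closed subset of $\Sigma^*$ on which it is not identically infinite. The Euler–Lagrange equation is
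$$k_t\Lambda u+V_{t,u}u=\lambda u. \tag{7}$$

**Lemma 4.** *Let $u\in\Sigma^*$ solve (7) in distributions. Then $u$ is positive, continuous and integrable, and $\omega u,\ u\log u\in L^2\cap L^\infty$. In particular, (7) holds in $L^2$ and $\lambda=E_t(u)$. The potential $V_{t,u}$ satisfies the hypotheses of Proposition 2.*

*Proof.* Positivity follows from (b). By (6), Lemma 1 applies with $b=C(1+\ell)1_{B_R}$ for large $C$ and $R$. Hence $u\in L^1\cap L^\infty$. Since also $u\le\bar p$, the functions $u\omega^2$ and $u\log^2u$ are bounded. This gives $\omega u,\ u\log u\in L^2\cap L^\infty$. Then $u=G_1*(\Lambda u+u)$ is continuous.

It remains to show that $V_{t,u}$ is strictly increasing, which is clear for $t<1$. Let $t=1$, and suppose that $u$ is constant near a sphere $r=\rho>0$. Take $\Pi=\{x_1>\rho\}$ and $z=u\circ\sigma-u$. Then $z\ge0$ on $\Pi$. Also $z\not\equiv0$, since otherwise $u$ would be periodic in $x_1$. Near $(\rho,0,\dots,0)$ we have $z=0$, and $\Lambda z=0$ by (7). This contradicts (2). ∎

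Call $u\in\Sigma^*$ **$t$-stable** if it solves (7) and
$$q_{t,u}(h)\ge(\lambda+t)\|h\|^2-t\langle u,h\rangle^2 \tag{8}$$
for all $h\in C_c^\infty$, radial or not. By density, (8) then holds on the whole form domain.

**Lemma 5.**

1. *An $L^2$-local minimizer of $E_t$ on $\Sigma^*$ with finite energy is $t$-stable.*
2. *Let $u_n$ be $t_n$-stable, with $t_n\to t$ and $E_{t_n}(u_n)$ bounded above. Along a subsequence, $u_n$ converges in $L^2$ to a $t$-stable $u$, and $E_{t_n}(u_n)\to E_t(u)$.*

*Proof.* (1) By (a), such a minimizer $u$ is also a local minimizer on $\Sigma$. Let $\lambda=E_t(u)$, $h\in C_c^\infty$ and $n(\tau)=\|u+\tau h\|^2$. For small $\tau$, the inequality $E_t((u+\tau h)/\sqrt n)\ge\lambda$ reads
$$\Phi(\tau):=E_t(u+\tau h)-\lambda n+\tfrac t2\,n\log n\ \ge\ 0=\Phi(0).$$
The condition $\Phi'(0)=0$ is (7). By Lemma 4, $u$ is positive and continuous, so $\Phi$ is smooth near $0$. Then (8) follows from
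$$0\le\tfrac12\Phi''(0)=q_{t,u}(h)-(\lambda+t)\|h\|^2+t\langle u,h\rangle^2 .$$

(2) By (6) and Lemma 3, we may assume that $\lambda_n=E_{t_n}(u_n)\to\lambda$, and that $u_n\to u\in\Sigma^*$ as in that lemma. The bound $u_n\le\bar p$ lets us pass to the limit in (7) by dominated convergence. Lemma 4 then gives $u>0$ and $\lambda=E_t(u)$.

Since the $u_n$ are radially nonincreasing, on each ball we have $0<c\le u_n\le\bar p$ for large $n$. Thus $\log u_n\to\log u$ in $L^1_{\rm loc}$, and (8) passes to the limit. ∎

## 5. Stability is strict in radial directions

**Proposition 6.** *If $u$ is $t$-stable, then $q_{t,u}(h)>\lambda+t$ for every radial $h\in\Sigma$ with $h\perp u$.*

*Proof.* Put $U=V_{t,u}-\lambda$. The positive function $u$ is the first eigenfunction of $k_t\Lambda+U$. By (8), the second radial eigenvalue is at least $t$. Suppose it equals $t$. Proposition 2, applied to $U/k_t$, gives a nonzero $w\perp u$ that satisfies (4) and
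$$k_t\Lambda w+Uw=tw .$$
By Lemma 1, $w\in L^1\cap L^\infty$ and $w\to0$ at infinity.

For $\theta>1$ write $f_\theta(x)=f(\theta x)$, and let $\gamma=u_\theta/u\in(0,1]$. The function $u_\theta$ lies in the form domain and solves $k_t\Lambda u_\theta+\theta^{2s}U_\theta u_\theta=0$ in $L^2$. Test this equation with $w$, test the equation for $w$ with $u_\theta$, and subtract:
$$\int wu_\theta\,(\theta^{2s}U_\theta-U+t)=0 .$$
We have $U_\theta-U=(1-t)(\omega_\theta-\omega)-t\log\gamma$ and $\int wu=0$. Therefore
$$\int wu_\theta\big[(\theta^{2s}-1)U_\theta+(1-t)(\omega_\theta-\omega)\big]=t\int wu\,(\gamma\log\gamma-\gamma+1). \tag{9}$$
Since $0\le\gamma\log\gamma-\gamma+1\le(1-\gamma)^2$, the right side is bounded in absolute value by
$$\|w(1-\gamma)\|_\infty\int(u-u_\theta)=\|w(1-\gamma)\|_\infty\,(1-\theta^{-N})\int u .$$
This is $o(\theta-1)$ as $\theta\downarrow1$, because $\gamma\to1$ locally uniformly and $w\to0$ at infinity.

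Divide (9) by $\theta-1$ and let $\theta\downarrow1$. Dominated convergence applies, since $w\in L^1$ and $u$, $uU$, $r\omega'$ are bounded. We get
$$\int wu\,g=0,\qquad g=2sU+(1-t)\,r\omega' .$$
Hence $\int wu\,(g-g(\rho))=0$. But $g$ is strictly increasing, so by (4) this integrand is nonpositive and not almost everywhere zero. This is a contradiction. ∎

The next lemma yields both strict local minimality and local uniqueness.

**Lemma 7.** *Let $u$ be $t$-stable and let $u_n$ be $t_n$-stable, with $t_n\to t$ and $E_{t_n}(u_n)\to E_t(u)$. Let $v_n\in\Sigma^*$ satisfy $E_{t_n}(v_n)\le E_{t_n}(u_n)$. If $u_n\to u$ and $v_n\to u$ in $L^2$, then $v_n=u_n$ for all large $n$.*

*Proof.* Put $h_n=v_n-u_n$, $p_n=\max(u_n,v_n)$ and $\lambda_n=E_{t_n}(u_n)$. The function $F(x)=x^2\log x-x^2/2$ has the increasing second derivative $2(1+\log x)$. Taylor's formula therefore gives
$$F(v_n)\le F(u_n)+2h_nu_n\log u_n+(1+\log p_n)h_n^2 .$$
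Integrate, and use (7) together with $\|u_n\|=\|v_n\|$ and $2\langle u_n,h_n\rangle=-\|h_n\|^2$. The result is
$$0\ge E_{t_n}(v_n)-E_{t_n}(u_n)\ge q_{t_n,p_n}(h_n)-(\lambda_n+t_n)\|h_n\|^2 .$$

Suppose $h_n\ne0$ along a subsequence. We may assume $p_n\to u$ almost everywhere. By Lemma 3, a further subsequence of $h_n/\|h_n\|$ converges to a radial $h\in\Sigma$ with $q_{t,u}(h)\le\lambda+t$. Since $h_n\perp u_n+v_n$, we have $h\perp u$. This contradicts Proposition 6. ∎

## 6. Existence and uniqueness

Let $\lambda_*=\inf_\Sigma E_1$. By (a) and Lemma 3, this infimum is finite and is attained in $\Sigma^*$. Every minimizer in $\Sigma^*$ is $1$-stable by Lemma 5. We show that there is only one by proving that the set
$$\mathcal T=\{t\in[0,1]:\text{there are two distinct $t$-stable functions with }E_t\le\lambda_*\}$$
is empty.

**The set $\mathcal T$ does not contain $0$.** A $0$-stable function is a positive normalized radial eigenfunction of the fixed operator $\frac12\Lambda+\omega$. By (e), there is only one.

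**The set $\mathcal T$ is closed.** Let $t_n\in\mathcal T$ tend to $t$. Label the corresponding pairs $u_n\ne v_n$ so that $E_{t_n}(v_n)\le E_{t_n}(u_n)$. By Lemma 5, along a subsequence they converge to $t$-stable functions $u$ and $v$ with energy at most $\lambda_*$, and their energies converge. By Lemma 7, $u\ne v$.

**The set $\mathcal T$ has no positive least element.** Let $0<t\in\mathcal T$, and let $u$ be either of the two functions. Lemma 7, with $t_n=t$ and $u_n=u$, gives $\delta>0$ such that $u$ is the unique minimizer of $E_t$ on
$$\mathcal B=\{v\in\Sigma^*:\|v-u\|\le\delta\}.$$
For $\tau<t$, let $u^\tau$ minimize $E_\tau$ on $\mathcal B$. Monotonicity in the parameter gives
$$E_\tau(u^\tau)\le E_\tau(u)\le E_t(u)\le\lambda_* .$$
By Lemma 3, the family $u^\tau$ is precompact in $L^2$, and each limit point as $\tau\uparrow t$ minimizes $E_t$ on $\mathcal B$. Hence $u^\tau\to u$. For $\tau$ close to $t$, the function $u^\tau$ is thus a local minimizer on $\Sigma^*$, and so it is $\tau$-stable. Doing this for both functions shows that $\tau\in\mathcal T$ for all $\tau<t$ close to $t$.

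These three facts give $\mathcal T=\emptyset$. So $E_1$ has exactly one minimizer $u$ in $\Sigma^*$. By the equality case in (a), its minimizers on $\Sigma$ are exactly the translates of $\pm u$.

Finally, let $v\in\Sigma\cap\mathcal D_s$ and $c>0$. Then $cv\in\mathcal N$ if and only if $c=\exp E_1(v)$, and in that case $\mathcal I(cv)=c^2/4$. The minimizers of $\mathcal I$ on $\mathcal N$ are therefore exactly the translates of $\pm Q$, where
$$Q=\exp(\lambda_*)\,u>0 .$$
By (7), $Q$ solves (1). This proves existence and uniqueness.

## 7. The kernel

We have $L_Q=\Lambda+V_{1,u}-\lambda_*-1$ and $L_QQ=-Q$. In particular, $\ker L_Q\perp Q$. By (8), the form of $L_Q$ is nonnegative on $Q^\perp$. By Proposition 6, the kernel contains no nonzero radial function.

**The derivatives of $Q$ lie in the kernel.** Fix a unit vector $e$ and put $d_\tau=(Q(\cdot+\tau e)-Q)/\tau$. By the mean value theorem,
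$$\Lambda d_\tau=(1+\log p_\tau)\,d_\tau\quad\text{in }L^2,$$
where $p_\tau$ lies between $Q$ and $Q(\cdot+\tau e)$. With $C_1=1+|\log Q(0)|$, we get
$$A(d_\tau)+\int(C_1-1-\log p_\tau)\,d_\tau^2=C_1\|d_\tau\|^2, \tag{10}$$
and the integrand is nonnegative. Thus $A(d_\tau)\le C_1\|d_\tau\|^2$, so at least half of $\int|\hat d_\tau|^2$ comes from $\{|\xi|^{2s}\le2C_1\}$. Since $|\hat d_\tau|\le|\xi||\hat Q|$, the norms $\|d_\tau\|$ are bounded.

It follows that $\partial_eQ\in L^2$ and that $d_\tau\to\partial_eQ$ in $L^2$ as $\tau\to0$. By (10) and Fatou's lemma, $\partial_eQ$ lies in the form domain. Since $p_\tau\to Q>0$ locally uniformly, the equation passes to the limit in distributions. Hence $0\ne\partial_eQ\in\ker L_Q$.

**They span the kernel.** Let $\Pi=\{x\cdot e>0\}$, with reflection $\sigma$, and let $z\in\ker L_Q$ be odd under $\sigma$. Since $z^\sharp\perp Q$ and $|z^\sharp|=|z|$, we have, in the form sense,
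$$0\le\langle z^\sharp,L_Qz^\sharp\rangle=A(z^\sharp)-A(z).$$
By (3), $z$ has one sign on $\Pi$. As in (e), the odd part of the kernel therefore has dimension at most one. So it equals $\mathbb R\,\partial_eQ$.

Now let $h\in\ker L_Q$ be orthogonal to $\partial_1Q,\dots,\partial_NQ$. For each $e$, the function $h-h\circ\sigma$ is an odd kernel element orthogonal to $\partial_eQ$, so it vanishes. Reflections generate $O(N)$, so $h$ is radial, and therefore $h=0$. This completes the proof of the theorem. ∎

**Remark.** Since $\|Q\|^2=\exp(2\lambda_*)$, the inequality $E_1(f/\|f\|)\ge\lambda_*$ reads
$$\int f^2\log f^2\le2A(f)+\|f\|^2\log\frac{\|f\|^2}{\|Q\|^2}\qquad(0\ne f\in\mathcal D_s).$$
By §6, equality holds exactly for the nonzero multiples of translates of $Q$. This is the sharp logarithmic Sobolev inequality of [APZ, Theorem 1.2]. Its one-parameter form follows by dilation.
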